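\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\sln}{\mathfrak{sl}(N)}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Minimal diagrams and crossing numbers of positive satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the top homological degree of $\sln$ link homology to prove a minimality criterion for link diagrams. It contains as special cases the minimality of adequate diagrams and of closed positive braids with a full twist. As an application we show that the $(p,q)$-cable of a positive adequate knot $K$ has crossing number exactly $(q-1)p+q\,c(K)$, for all $q\geq 2$ and $p/q>c(K)+1$. We also determine the crossing numbers of the satellites of $K$ whose patterns are positive braids with a full twist, of their iterates, and of connected sums of any number of these knots, their mirror images and adequate knots.
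\end{abstract}

\maketitle

\section{Introduction}

The crossing number $c(K)$ of a knot or link $K$ is the least number of crossings in a diagram of $K$. It is hard to show that a given diagram attains it, even for the obvious diagrams of satellites and connected sums \cite{Kirby}. For a satellite $K$ with arbitrary companion $C$ and wrapping number $\omega$, Lackenby \cite{La} proved that $c(K)\geq 10^{-13}c(C)$, and Ketchell \cite{Ke} proved that $c(K)\geq\frac25(\omega^2c(C))^{1/11}$. Much better estimates are known for adequate companions \cite{Stong, Stoi, KL, KM}, but they have produced few exact values.

Let $K_{p,q}$ be the cable of $K$ that runs $p$ times around the meridian and $q\geq2$ times along the Seifert longitude. If $K$ has an adequate diagram of writhe $\writhe(K)$, cabling that diagram gives
\begin{equation}\label{upper}
c(K_{p,q})\leq q^2c(K)+(q-1)\,|p-q\,\writhe(K)|.
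\end{equation}
Kalfagianni and McConkey \cite{KM} obtained the lower bound $q^2c(K)+1$, and with it equality in \eqref{upper} for $q=2$ and $p=2\,\writhe(K)\pm1$. Their method, taken from \cite{KL}, applies when the bound from the colored Jones polynomials misses by a single crossing. In this note we prove a criterion for minimality that has no such restriction.

To state it, let $\Delta$ be the positive half twist on $m\geq 2$ strands. A positive braid word \emph{contains a full twist} if it equals $\Delta^2\beta'$ in the braid group, for some positive, possibly empty, word $\beta'$. Diagrams are oriented, and $c_+(D)$ and $c_-(D)$ count the positive and negative crossings of $D$.

\begin{defn}\label{fusion}
Let $E$ be a link diagram whose components are partitioned into subdiagrams $E_1,\dots,E_k$, so that every crossing between different $E_i$ is positive. Choose disjoint disks, possibly none, each meeting $E$ in a braid whose strands lie in pairwise different $E_i$. Replace each of these braids by any positive braid word, on the same number of strands, that contains a full twist. We call the result a \emph{positive fusion} of $E_1,\dots,E_k$.
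\end{defn}

The new braids may permute the strands in any way, so a positive fusion can be a knot diagram. It is usually not adequate.

\begin{thm}\label{main}
Let $D$ be a positive fusion of $B$-adequate diagrams, and let $L$ be the link it represents. Then every diagram of $L$ has at least $c_+(D)$ positive crossings. If $D$ is also $A$-adequate, in particular if $D$ is positive, then $c(L)=c(D)$.
\end{thm}

With $k=1$ and no disks, this is the minimality of adequate diagrams \cite{LT, Th}. When $E$ consists of concentric circles, it is the minimality of closed positive braids with a full twist, which follows from \cite{FW} and gives Murasugi's formula for torus knots \cite{Mu}. Satellites lie between these two cases.

Let $D$ be a knot diagram and $\beta$ a braid word of length $|\beta|$ on $q\geq2$ strands. Write $D(\beta)$ for the diagram obtained by inserting $\beta$ into the coherently oriented blackboard $q$-parallel of $D$.

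\begin{thm}\label{satellite}
Let $D$ be a positive adequate diagram of a knot $K$, and let $\beta$ be a positive braid word on $q\geq2$ strands that contains a full twist. Then the link $L$ represented by $D(\beta)$ satisfies
$$c(L)=q^2c(K)+|\beta|.$$
All minimal diagrams of $L$ are positive, and $L$ is non-adequate if $K$ is non-trivial. The same conclusions hold if $D$ is any knot diagram obtained from a positive adequate diagram by repeating this construction.
\end{thm}

Up to mirror image, every special alternating knot is positive and adequate. For cables we obtain the following.

\begin{cor}\label{cable}
Let $K$ be a positive adequate knot, or a knot produced by Theorem \ref{satellite}. For all coprime $p,q$ with $q\geq2$ and $p/q>c(K)+1$, we have
$$c(K_{p,q})=(q-1)\,p+q\,c(K).$$
\end{cor}

For positive adequate $K$ this is equality in \eqref{upper}. For example, the $(p,q)$-cable of the positive knot $5_2$ has crossing number $(q-1)p+5q$ whenever $p>6q$.

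Crossing number is additive on sums of adequate knots, and \cite{KL, KM} extend this to sums with one non-adequate summand of a special kind. Our criterion allows any number of non-adequate summands.

\begin{thm}\label{sum}
Suppose that each of the knots $K_1,\dots,K_n$, or its mirror image, is adequate, or is produced by Theorem \ref{satellite}, or has an $A$-adequate diagram that is a positive fusion of $B$-adequate diagrams. Then
$$c(K_1\#\cdots\#K_n)=c(K_1)+\cdots+c(K_n).$$
The sum is non-adequate if one of the summands is, up to mirror image, a satellite of a non-trivial knot as in Theorem \ref{satellite}.
\end{thm}

These results do not settle whether \eqref{upper} is always an equality. We do not prove this for adequate companions with crossings of both signs, nor for positive companions when $p/q<c(K)+1$.

The idea of bounding crossing numbers by homological degrees is due to Khovanov \cite[\S7.7]{Kh}, whose homology gives the exact value precisely for adequate links. We use instead the $\sln$ homology of Khovanov and Rozansky \cite{KR}, with $N=2k$. A deformation of this theory gives each $E_i$ its own copy of $\mathfrak{sl}(2)$ homology. This is the splitting principle of Gornik \cite{Go} and Rose and Wedrich \cite{RW}, and we prove the form of it that we need. The deformed class does not itself survive an arbitrary fusion. However, a full twist allows us to recover a non-zero undeformed class from it by Nakayama's lemma. The fact about full twists used here, Lemma \ref{twist}, is the first step in the convergence of infinite twists to projectors \cite{Roz, Ca, AH}.

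\section{Lower bounds from $\sln$ homology}

\subsection{Preliminaries}
The $A$-resolution of a positive crossing is its oriented resolution, and the $B$-resolution is the other one. For a negative crossing the roles are exchanged. A diagram is \emph{$B$-adequate} if, at every crossing, the two arcs of the all-$B$ state lie on different circles. We define \emph{$A$-adequate} in the same way, and \emph{adequate} means both. Passing to the mirror image $D^*$ exchanges the two conditions. A positive diagram is $A$-adequate, because no crossing joins a Seifert circle to itself.

We work over $\CC$. Let $R=\CC[x_1,\dots,x_m]$, graded with $\deg x_j=2$, and let $s_j$ be the transposition $(j\ j{+}1)$. Put
$$B_j=R\otimes_{R^{s_j}}R,\qquad \Omega=R\otimes_{R^{S_m}}R.$$
A \emph{Soergel bimodule} is a finite direct sum of shifts of direct summands of products of the $B_j$, the empty product being $R$. All maps are homogeneous, and we omit shifts of the internal grading from the notation. Define complexes
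$$F(\sigma_j)=[\,R\longrightarrow B_j\,],\qquad F(\sigma_j^{-1})=[\,B_j\longrightarrow R\,],$$
with $R$ in homological degree $0$. The maps are $1\mapsto x_j\otimes1-1\otimes x_{j+1}$ and $1\otimes 1\mapsto1$. For a braid word $\beta$, let $F(\beta)$ be the tensor product over $R$ of the complexes of its letters. We recall the following from \cite{EMTW, Rou}.

\begin{enumerate}[(S1)]
\item Soergel bimodules form a Krull--Schmidt category, and they are free as left and as right $R$-modules. Up to shift, the indecomposable ones are bimodules $B_u$ indexed by $u\in S_m$. The longest permutation gives $\Omega$.
\item If $Y$ is a Soergel bimodule and $B_u$ is a summand of $Y\otimes_RB_j$, then $us_j<u$.
\item For every Soergel bimodule $Y$, both $Y\otimes_R\Omega$ and $\Omega\otimes_RY$ are sums of copies of $\Omega$.
\item The homotopy type of $F(\beta)$ depends only on the braid. The complex $F(\sigma_j)\otimes_R\Omega$ is homotopy equivalent to $\Omega$ placed in homological degree $1$.
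\end{enumerate}

Now let $D$ be a link diagram. Choose disjoint disks, each meeting $D$ in a braid word, so that every crossing lies in a disk and every component meets one. Disks containing a single strand are allowed. Attach a variable to each point where $D$ meets the boundary of a disk, and let $P$ be the polynomial ring in these variables. Given a Soergel bimodule $M_v$ for each disk $v$, the product $M=\bigotimes_vM_v$ over $\CC$ is a finitely generated $P$-module. We call finite direct sums of such products \emph{Soergel modules}.

Fix $w\in\CC[x]$. Each arc $e$ of $D$ outside the disks runs from a variable $y_e$ to a variable $z_e$. Let $\mathcal K_w$ be the tensor product over $P$ of the $\mathbb Z/2$-graded matrix factorizations
\begin{equation}\label{arc}
P\xrightarrow{\ z_e-y_e\ }P\xrightarrow{\ (w(z_e)-w(y_e))/(z_e-y_e)\ }P .
\end{equation}
The square of its differential is $\sum_e\bigl(w(z_e)-w(y_e)\bigr)$. This acts as zero on a Soergel module, since symmetric polynomials act in the same way on the two sides of a Soergel bimodule. Hence we have a $P$-linear functor
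$$\cH_w(M)=H(M\otimes_P\mathcal K_w).$$
Put the complex $F$ of the corresponding braid word in each disk, take the tensor product over $\CC$, and apply $\cH_w$ to each term. The result is a complex $C_w(D)$. When $w=x^{N+1}$ we write $\cH_N$ and $C_N(D)$, and we denote the homology of $C_N(D)$ in homological degree $i$ by $H_N^i(D)$.

This is the complex of Khovanov and Rozansky \cite{KR}, with the matrix factorization inside each disk replaced by the bimodule that it stabilizes; see \cite{We, Be}. We use the following properties \cite{KR}.

\begin{enumerate}[(K1)]
\item The space $H_N^i(D)$ does not depend on the choice of disks, and is an invariant of the oriented link.
\item If $M=\bigotimes_vM_v$, then $\cH_N(M)$ is finite-dimensional and is concentrated in one degree of the $\mathbb Z/2$-grading. (It is a sum of summands of homologies of closed planar graphs, all with the same Seifert circles.)
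\item With our convention for $F(\sigma_j)$, the space $H_2^i(D)$ is Khovanov homology in homological degree $i$.
\end{enumerate}

We will need to compare $\cH_N$ with its deformations.

\begin{lem}\label{compare}
Suppose that $w$ has leading term $x^{N+1}$, and let $f\colon M'\to M$ be a map of Soergel modules. If $\cH_N(f)$ is surjective, then so is $\cH_w(f)$.
\end{lem}

\begin{proof}
Shift the odd generator in \eqref{arc} so that, for the potential $x^{N+1}$, both maps have degree $N+1$. The differential of $\mathcal K_w$ is then that of $\mathcal K_{x^{N+1}}$ plus terms of lower degree. The filtration of $M\otimes_P\mathcal K_w$ by degree is exhaustive and bounded below. It gives a spectral sequence from $\cH_N(M)$ to $\cH_w(M)$ whose differentials are odd. By (K2) they all vanish.

Thus $\cH_w(M)$ is a finite-dimensional filtered space with associated graded space $\cH_N(M)$, naturally in $M$. A filtered map of such spaces is surjective if its associated graded map is.
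\end{proof}

\subsection{Sharp diagrams}
By construction, $C_N(D)$ vanishes in homological degrees above $c_+(D)$.

\begin{defn}
A diagram $D$ is \emph{$B$-sharp} if $H_N^{c_+(D)}(D)\neq0$ for some $N\geq2$. It is \emph{sharp} if both $D$ and $D^*$ are $B$-sharp.
\end{defn}

Part (b) of the next proposition is Khovanov's observation \cite[\S7.7]{Kh}.

\begin{prop}\label{sharp}
Let $D$ be a diagram of a link $L$.
\begin{enumerate}[(a)]
\item If $D$ is $B$-sharp, then $c_+(D')\geq c_+(D)$ for every diagram $D'$ of $L$. If $D$ is sharp, then also $c_-(D')\geq c_-(D)$, and so $c(L)=c(D)$.
\item We have $H_2^{c_+(D)}(D)\neq0$ if and only if $D$ is $B$-adequate. In particular, a diagram that is $B$-sharp and $A$-adequate is sharp.
\item If $D$ is sharp and not adequate, then $L$ is non-adequate.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (K1), the complex $C_N(D')$ is non-zero in degree $c_+(D)$. For the second claim, apply the first to the mirror images.

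(b) By (K3), the group in question is the cokernel of the sum of the edge maps into the all-$B$ state of Khovanov's cube. If $D$ is $B$-adequate, these maps are all comultiplications, and $1\otimes\dots\otimes1$ is not in the span of their images. Otherwise one of them is a multiplication, which is surjective. For the last claim, note that $D^*$ is $B$-adequate when $D$ is $A$-adequate.

(c) Suppose that $L$ has an adequate diagram $D'$. Then $D'$ is sharp by (b), so $c_+(D')=c_+(D)$ by (a). Hence $H_2^{c_+(D)}(D)\cong H_2^{c_+(D')}(D')\neq0$, and $D$ is $B$-adequate. The same argument for $D^*$ shows that $D$ is $A$-adequate, a contradiction.
\end{proof}

\section{Minimality of positive fusions}

In this section we prove Theorem \ref{main}. We first describe the top two terms of the complex of a braid that contains a full twist.

By (S1), every bounded complex of Soergel bimodules is homotopy equivalent to a \emph{minimal} one, in which no component of the differential between indecomposable summands is an isomorphism. The minimal complex is unique up to isomorphism, and it is a direct summand of every complex homotopy equivalent to it.

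\begin{lem}\label{twist}
Let $\beta$ be a positive braid word of length $\ell$ that contains a full twist, and let $X$ be the minimal complex of $F(\beta)$. Then:
\begin{enumerate}[(a)]
\item $X^i=0$ for $i>\ell$, and $X^\ell\neq0$.
\item Both $X^{\ell-1}$ and $X^\ell$ are direct sums of copies of $\Omega$.
\item Each matrix entry of $X^{\ell-1}\to X^\ell$ is multiplication by an element of $R\otimes_\CC R$ with zero constant term.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex $F(\beta)$ vanishes above degree $\ell$, hence so does $X$. By (S4), the complex $X\otimes_R\Omega$ has non-zero homology in degree $\ell$. So $X^\ell\neq0$.

(b) Let $d=m(m-1)/2$ be the length of $\Delta$, and let $Y$ be the minimal complex of $F(\Delta)$. For each $j$ we can write $\Delta=\gamma\sigma_j$, with $\gamma$ positive of length $d-1$. Hence $Y^d$ is a summand of $F(\gamma)^{d-1}\otimes_RB_j$. By (S2), every indecomposable summand $B_u$ of $Y^d$ satisfies $us_j<u$ for all $j$, so $u$ is the longest permutation. Thus $Y^d$ is a sum of copies of $\Omega$.

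Conjugation by $\Delta$ permutes the generators $\sigma_j$. Therefore $\beta=\Delta\beta''\Delta$, with $\beta''$ positive of length $\ell-2d$, and $X$ is a summand of
$$Y\otimes_RF(\beta'')\otimes_RY.$$
In degrees $\ell$ and $\ell-1$, every term of this product has $Y^d$ as its first or its last factor. Now (b) follows from (S3) and (S1).

(c) The bimodule $\Omega$ is a quotient ring of $R\otimes_\CC R$. So every homogeneous map between shifts of $\Omega$ is multiplication by a homogeneous polynomial. A non-zero constant would give an isomorphism, which minimality excludes.
\end{proof}

The main step is the following statement. It is stronger than Theorem \ref{main}, and unlike that theorem it can be iterated.

\begin{thm}\label{main1}
Let $D$ be a positive fusion of $E_1,\dots,E_k$. Suppose that $H_{N_i}^{c_+(E_i)}(E_i)\neq0$ for each $i$. Then
$$H_N^{c_+(D)}(D)\neq0\qquad\text{for every }N\geq N_1+\dots+N_k.$$
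In particular, a positive fusion of $B$-sharp diagrams is $B$-sharp.
\end{thm}

\begin{proof}
Let $U_1,\dots,U_b$ be the disks of Definition \ref{fusion}, and let $\beta_j$ be the word, of length $\ell_j$, that is placed in $U_j$. To compute $C_N(D)$ we use the disks $U_j$, a small disk around each remaining crossing, and a one-strand disk on each component that has not been met.

Let $n_0$ be the number of crossings outside the $U_j$ that involve two different $E_i$. No $E_i$ crosses itself inside a disk $U_j$. So the number of positive crossings outside the $U_j$ is
$$n=n_0+\sum_ic_+(E_i),$$
and $c_+(D)=n+\sum_j\ell_j$.

Let $Z$ be the complex of Soergel modules obtained by putting $\Omega$, in homological degree $0$, in each $U_j$, and the usual complex in every other disk. It vanishes above degree $n$. Put
$$T_w=\coker\bigl(\cH_w(Z^{n-1})\longrightarrow\cH_w(Z^n)\bigr),$$
and write $T_N$ for this module when $w=x^{N+1}$. Set $N_0=N-N_1-\dots-N_k$, choose distinct numbers $\lambda_0,\dots,\lambda_k\in\CC$, and fix $w$ with
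$$w'(x)=(N+1)\prod_{i=0}^k(x-\lambda_i)^{N_i}.$$
The proof has three steps.

\medskip
\noindent{\bf Step 1.} \emph{We have $T_w\neq0$.}

Outside the $U_j$ the diagrams $D$ and $E$ agree. Give an arc, and the two variables at its ends, the color $i$ if the arc belongs to $E_i$. Let $\mathfrak p\subset P$ be the maximal ideal at which every variable of color $i$ takes the value $\lambda_i$. Completion at $\mathfrak p$ is exact on finitely generated $P$-modules, so it commutes with $\cH_w$ and with cokernels. It suffices to show that the completion $\widehat T_w$ is non-zero. We examine the disks in turn.

\smallskip
\emph{A disk $U_j$.} The bimodule $\Omega$ is the quotient of the polynomial ring of the disk obtained by equating the elementary symmetric functions of the incoming and the outgoing variables. At $\mathfrak p$ the incoming values are pairwise distinct, and the outgoing values are a permutation of them. Near a point with distinct coordinates, the elementary symmetric functions are local coordinates. So after completion, the relations of $\Omega$ say exactly that each outgoing variable equals the incoming variable of the same color. The disk therefore contributes one one-strand disk for each color that enters it.

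\smallskip
\emph{A crossing of two different colors.} This crossing is positive, so its complex is $R\to B_1$. The relations of $R$ identify variables of different colors, and hence the completion of $R$ is zero. The bimodule $B_1$ is $\Omega$ for two strands, which we have just treated. The crossing therefore contributes two one-strand disks and a homological shift by $1$.

\smallskip
\emph{Any other disk.} It involves a single color $i$, and is either a crossing or a one-strand disk of $E_i$.

\smallskip
Thus the completion of $Z\otimes_P\mathcal K_w$, shifted down by $n_0$, is the completion of the tensor product over $\CC$ of the corresponding objects for $E_1,\dots,E_k$, each with potential $w$.

Next we change coordinates. Since $w'$ vanishes to order exactly $N_i$ at $\lambda_i$, we can write
$$w(x)-w(\lambda_i)=f_i(x)^{N_i+1},$$
where $f_i$ is a power series in $x-\lambda_i$ with zero constant term and non-zero linear term. Replace each variable $y$ of color $i$ by $f_i(y)$. For two variables $y,z$ of that color, the quotient $(f_i(z)-f_i(y))/(z-y)$ is a unit in the completed ring. We check the effect on each ingredient.
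\begin{itemize}
\item The factorization \eqref{arc} is isomorphic to the one formed from the new variables and the potential $x^{N_i+1}$.
\item The ideal defining $R$ is unchanged. So is the ideal defining $B_1$, because it identifies all symmetric power series in the incoming variables with the same series in the outgoing ones.
\item The map $B_1\to R$ is unchanged. The map $R\to B_1$ is multiplied by a unit, which can be absorbed by an automorphism of $R$.
\end{itemize}
By (K2), the terms of $C_{N_i}(E_i)$ are finite-dimensional graded modules, so completion at the origin does not change them. The K\"unneth formula now identifies the completion of the complex $\cH_w(Z)$ with
$$C_{N_1}(E_1)\otimes\dots\otimes C_{N_k}(E_k),$$
shifted up by $n_0$. Taking homology in the top degree $n$, we obtain
$$\widehat T_w\cong\bigotimes_{i=1}^kH_{N_i}^{c_+(E_i)}(E_i)\neq0 .$$

\medskip
\noindent{\bf Step 2.} \emph{We have $T_N/\mathfrak mT_N\neq0$, where $\mathfrak m\subset P$ is the ideal generated by the variables.}

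By Step 1 and Lemma \ref{compare}, applied to $Z^{n-1}\to Z^n$, we have $T_N\neq0$. This is a finite-dimensional graded $P$-module, and its part of lowest degree injects into $T_N/\mathfrak mT_N$.

\medskip
\noindent{\bf Step 3.} \emph{We have $H_N^{c_+(D)}(D)\neq0$.}

Replace each $F(\beta_j)$ by its minimal complex $X_j$. Since $\cH_N$ is an additive functor, this does not change the homotopy type of $C_N(D)$. By Lemma \ref{twist}(a) and (b), the new complex vanishes above degree $c_+(D)$, and its term in that degree is $\cH_N(Z^n)^{\oplus r}$ for some $r\geq1$. The preceding term has two parts.
\begin{itemize}
\item In the first part, every $X_j$ is in its top degree $\ell_j$. This part is $\cH_N(Z^{n-1})^{\oplus r}$, and it maps diagonally by the differential of $Z$, up to sign.
\item In the second part, one $X_j$ is in degree $\ell_j-1$ and all the other disks are in their top degrees. By Lemma \ref{twist}(b) this part is a sum of copies of $\cH_N(Z^n)$. By Lemma \ref{twist}(c) and $P$-linearity, its image lies in $\mathfrak m\,\cH_N(Z^n)^{\oplus r}$.
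\end{itemize}
Hence $H_N^{c_+(D)}(D)$ surjects onto $(T_N/\mathfrak mT_N)^{\oplus r}$, which is non-zero by Step 2.
\end{proof}

We can now prove the minimality criterion, which we restate.

\begin{named}{Theorem \ref{main}}
Let $D$ be a positive fusion of $B$-adequate diagrams, and let $L$ be the link it represents. Then every diagram of $L$ has at least $c_+(D)$ positive crossings. If $D$ is also $A$-adequate, in particular if $D$ is positive, then $c(L)=c(D)$.
\end{named}

\begin{proof}
By Proposition \ref{sharp}(b), Theorem \ref{main1} applies with every $N_i=2$. So $D$ is $B$-sharp, and it is sharp if it is also $A$-adequate. Both claims follow from Proposition \ref{sharp}(a).
\end{proof}

\begin{remark}
Neither hypothesis in Definition \ref{fusion} can simply be dropped. Inserting $\sigma_1$ between two concentric circles gives a non-minimal diagram of the unknot. Inserting $\sigma_1^2$ into the closure of $\sigma_1^{-2}$ gives a non-minimal diagram of the unlink.
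\end{remark}

\section{Satellites and non-adequacy results}

To deduce Theorem \ref{satellite} we need one more observation.

\begin{lem}\label{loop}
Let $D$ be a knot diagram with at least one crossing, and let $\beta$ be a non-empty positive braid word on $q$ strands. Then $D(\beta)$ is not $B$-adequate.
\end{lem}

\begin{proof}
Let $\sigma_j$ be the last letter of $\beta$. Its $B$-resolution joins the outgoing strands $j$ and $j+1$, so these lie on the same circle of the all-$B$ state. They run side by side until they reach the $q\times q$ block of crossings that comes from the next crossing of $D$.

The all-$B$ resolution of this block consists of $2q$ parallel arcs, and any two consecutive arcs meet at a resolved crossing. Our two strands continue into consecutive arcs. So some crossing has both of its arcs on one state circle.
\end{proof}

\begin{named}{Theorem \ref{satellite}}
Let $D$ be a positive adequate diagram of a knot $K$, and let $\beta$ be a positive braid word on $q\geq2$ strands that contains a full twist. Then the link $L$ represented by $D(\beta)$ satisfies
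$$c(L)=q^2c(K)+|\beta|.$$
All minimal diagrams of $L$ are positive, and $L$ is non-adequate if $K$ is non-trivial. The same conclusions hold if $D$ is any knot diagram obtained from a positive adequate diagram by repeating this construction.
\end{named}

\begin{proof}
We assume only that $D$ is positive and sharp. This holds for positive adequate diagrams by Proposition \ref{sharp}(b), and it implies that $c(D)=c(K)$.

The $q$-parallel of $D$ is a union of $q$ copies of $D$, and all of its crossings are positive. The disk into which $\beta$ is inserted meets each copy once. So $D(\beta)$ is a positive fusion of $q$ copies of $D$, and it is $B$-sharp by Theorem \ref{main1}. Being positive, it is sharp. Hence
$$c(L)=c(D(\beta))=q^2c(K)+|\beta|.$$
By Proposition \ref{sharp}(a), every diagram of $L$ has at least this many positive crossings, so a minimal diagram has no negative ones. If $K$ is non-trivial, then $L$ is non-adequate by Lemma \ref{loop} and Proposition \ref{sharp}(c).

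Since $D(\beta)$ is again positive and sharp, the argument can be repeated whenever $L$ is a knot.
\end{proof}

\begin{named}{Corollary \ref{cable}}
Let $K$ be a positive adequate knot, or a knot produced by Theorem \ref{satellite}. For all coprime $p,q$ with $q\geq2$ and $p/q>c(K)+1$, we have
$$c(K_{p,q})=(q-1)\,p+q\,c(K).$$
\end{named}

\begin{proof}
The knot $K$ has a positive diagram $D$ to which Theorem \ref{satellite} applies. Indeed, if $K$ is both positive and adequate, then its adequate diagrams have no negative crossings by Proposition \ref{sharp}(a). The writhe of $D$ is $c(K)$.

Let $\delta=\sigma_1\cdots\sigma_{q-1}$ and $t=p-q\,c(K)$. Then $D(\delta^t)$ represents $K_{p,q}$. Since $t>q$ and $\delta^q=\Delta^2$, the word $\delta^t$ contains a full twist. Therefore
$$c(K_{p,q})=q^2c(K)+(q-1)t=(q-1)p+q\,c(K).\qedhere$$
\end{proof}

\begin{remark}
We compare Corollary \ref{cable} with two earlier bounds, for a non-trivial positive adequate knot $K$.

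By the computations in \cite{KM}, the Jones diameter of $K_{p,q}$ gives the lower bound $\max\{q^2c(K),\,pq/2\}$. In the range of Corollary \ref{cable}, this falls short by at least $q\min\{q-1,\,c(K)\}$.

The inequality $c\geq2g-1+b$, where $g$ is the genus and $b$ the braid index, gives at most $(q-1)p+q\,(2g(K)-1+b(K))$. This is enough when $c(K)=2g(K)-1+b(K)$, as for the trefoil. It already fails for $5_2$, where $2g-1+b=4$.
\end{remark}

\section{Composite knots}

In this section we prove Theorem \ref{sum}.

Choose a base point on a knot diagram $D$, with variable $x$. Then $C_N(D)$ is a complex of free $\CC[x]/(x^N)$-modules, and the homology $\overline H_N(D)$ of $C_N(D)/xC_N(D)$ is the reduced $\sln$ homology \cite{KR}. By \cite[\S7]{Ra}, there is an isomorphism
\begin{equation}\label{kunneth}
\overline H_N(D_1\#D_2)\cong\overline H_N(D_1)\otimes\overline H_N(D_2)
\end{equation}
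that respects homological degrees.

\begin{lem}\label{connected}
A connected sum of sharp knot diagrams is sharp.
\end{lem}

\begin{proof}
Connected sum commutes with mirror image, so it suffices to treat two $B$-sharp diagrams $D_1$ and $D_2$. Theorem \ref{main1}, with $k=1$ and no disks, shows that $H_N^{c_+(D_i)}(D_i)\neq0$ for all large $N$. Fix an $N$ that works for both.

For any knot diagram $D$, the homology in the top degree is a cokernel. Hence
$$\overline H_N^{c_+(D)}(D)=H_N^{c_+(D)}(D)\big/x\,H_N^{c_+(D)}(D).$$
As $x$ is nilpotent, the reduced and unreduced groups in this degree vanish together. The lemma now follows from \eqref{kunneth}, since $c_+(D_1\#D_2)=c_+(D_1)+c_+(D_2)$.
\end{proof}

\begin{named}{Theorem \ref{sum}}
Suppose that each of the knots $K_1,\dots,K_n$, or its mirror image, is adequate, or is produced by Theorem \ref{satellite}, or has an $A$-adequate diagram that is a positive fusion of $B$-adequate diagrams. Then
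$$c(K_1\#\cdots\#K_n)=c(K_1)+\cdots+c(K_n).$$
The sum is non-adequate if one of the summands is, up to mirror image, a satellite of a non-trivial knot as in Theorem \ref{satellite}.
\end{named}

\begin{proof}
By Proposition \ref{sharp}(b) and the proofs of Theorems \ref{main} and \ref{satellite}, each $K_i$ has a sharp diagram $D_i$. By Lemma \ref{connected}, the diagram $D=D_1\#\cdots\#D_n$ is sharp. Proposition \ref{sharp}(a) then gives
$$c(K_1\#\cdots\#K_n)=c(D)=\sum_ic(D_i)=\sum_ic(K_i).$$

In the situation of the last claim, Lemma \ref{loop} lets us choose some $D_i$ with a crossing whose two arcs lie on one circle of the all-$A$ or the all-$B$ state. The same is then true of this crossing in $D$. So $D$ is not adequate, and Proposition \ref{sharp}(c) applies.
\end{proof}

\end{document}
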